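# An explicit proof that double ergodic averages can diverge in zero entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Shao and Ye, and independently Austin, proved that the averages $\frac1N\sum_{n<N}(f\circ T^n)(g\circ S^n)$ can diverge in $L^2$ when $T$ and $S$ are ergodic and have zero entropy. We give a short elementary proof. The transformations are given by closed formulas. At $N=2^K$ the average equals the divergent product $\prod_{k\le K}\frac12(1+e^{i/k})$, up to an $L^2$ error of at most $\sqrt6/K$.

## 1. Introduction

**Theorem** (Huang–Shao–Ye [9], Austin [2]). *There exist a Lebesgue probability space $(X,\mathcal X,\mu)$, two invertible ergodic measure preserving transformations $T,S$ of it with $h_\mu(T)=h_\mu(S)=0$, and $f,g\in L^\infty(\mu)$, such that*

$$A_N=\frac1N\sum_{n=0}^{N-1}(f\circ T^n)\,(g\circ S^n)$$

*does not converge in $L^2(\mu)$.*

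### Previous work

The averages converge when $T$ and $S$ commute (Conze–Lesigne [3]) or generate a nilpotent group (Walsh [13]). Frantzikinakis and Host [5] asked whether zero entropy can replace such algebraic assumptions. The theorem says that it cannot. We know of three proofs.

* **Huang, Shao and Ye [9]** drive a Bernoulli shift by a deterministic random walk. They use the ergodicity of that infinite measure preserving walk, quantitative bounds on its occupation times, the ratio ergodic theorem, Egorov's theorem, and a recursively chosen set of coordinates to flip.
* **Austin [2]** recursively builds a reflection of a Hilbert space and transfers it to a Gaussian system. He uses the Gaussian construction and its spectral theory, an atomless spectral measure with a rigidity sequence, and a final truncation to obtain bounded functions.
* **Ryzhikov [11]** builds an infinite measure rank-one map by cutting and stacking, forms two $\mathbb Z/2\mathbb Z$-extensions of it, and passes to their Poisson or Gaussian suspensions. Ergodicity and zero entropy come from the theory of these suspensions.

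The last two proofs are the shortest, and they also yield mixing examples. All three make the averages alternate between two behaviours on longer and longer time intervals. For polynomial iterates and for the failure of recurrence, see [8, 10, 12].

### What is new

The example and the proof are new. We use no Gaussian or Poisson systems, no infinite ergodic theory, and no recursive choice of parameters. The averages diverge because $\sum 1/k=\infty$ while $\sum 1/k^2<\infty$. Ergodicity and zero entropy are proved directly, using only characters of compact abelian groups and the basic properties of entropy.

The example also has further properties. The maps $T$ and $S$ are both isomorphic to one circle extension of a compact group rotation, so they are two-step distal. Austin [2] asks which two-step distal transformations can occur in a counterexample, and this shows that some do. Moreover, the averages diverge almost everywhere, and so does the sequence of their integrals.

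Several ingredients are classical. Taking $S$ to be a conjugate of $T$ goes back to Furstenberg's Bernoulli example [6, p. 40] and is common to [2, 9, 11]. The product formula for digit sums over a dyadic block is standard in the theory of $q$-multiplicative functions [4, 7]. The ergodicity argument adapts the usual one for the skew shift. The entropy argument is an easy case of the Abramov–Rokhlin formula [1], written out in full.

## 2. The example

Let $\mathbb N=\{1,2,\dots\}$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\mathbb Z_2$ be the compact group of $2$-adic integers $x=\sum_{k\ge1}x_k2^{k-1}$, with digits $x_k\in\{0,1\}$ added with carry. Under Haar measure the digits are independent fair coin tosses. Put

$$X=\mathbb Z_2\times\mathbb T^{\mathbb N}\times\mathbb T,$$

and let $\mu$ be Haar measure. We discard the null set where $x\in\mathbb Z$, that is, where the digits of $x$ are eventually constant. Adding $n\ge 0$ to $x$ then changes only finitely many digits. We record the changes in the finitely supported vector

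$$\delta_n(x)=\big((x+n)_k-x_k\big)_{k\ge1}\in\{-1,0,1\}^{\mathbb N}.$$

For a finitely supported integer vector $v$ and $\omega\in\mathbb T^{\mathbb N}$, write $\langle v,\omega\rangle=\sum_k v_k\omega_k\in\mathbb T$.

Fix $\beta=(\beta_k)_{k\ge1}$ with $\pi,\beta_1,\beta_2,\dots$ linearly independent over $\mathbb Q$, for instance $\beta_k=\pi^{k+1}$. Let $c(x)=\big((-1)^{x_k}/k\big)_{k\ge1}$. We regard $\beta$ and $c(x)$ as elements of $\mathbb T^{\mathbb N}$. Define

$$
\begin{aligned}
T(x,\omega,y)&=\big(x+1,\ \omega+\beta,\ y+\langle\delta_1(x),\omega\rangle\big),\\
R(x,\omega,y)&=\big(x,\ \omega+c(x),\ y\big),
\end{aligned}
$$

and

$$S=R^{-1}TR,\qquad f(x,\omega,y)=e^{-iy},\qquad g(x,\omega,y)=e^{iy}.$$

Both $T$ and $R$ translate each of the three coordinates by a measurable function of the preceding ones. Hence they are invertible and preserve $\mu$. Since $S$ is isomorphic to $T$, ergodicity and zero entropy need only be checked for $T$.

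The identity $\delta_{n+1}(x)=\delta_n(x)+\delta_1(x+n)$ gives, by induction,

$$T^n(x,\omega,y)=\big(x+n,\ \omega+n\beta,\ y+\langle\delta_n(x),\omega\rangle+b_n(x)\big),\tag{1}$$

where $b_n(x)=\sum_{j=0}^{n-1}j\langle\delta_1(x+j),\beta\rangle$. We use only that $b_n$ depends on $x$ alone.

## 3. Proof of the theorem

### The averages diverge

Since $R$ does not change $y$, we have $g\circ S^n=g\circ T^n\circ R$. If the $k$th digit changes when $n$ is added to $x$, it changes by $(-1)^{x_k}$. So (1) gives

$$f\big(T^n(x,\omega,y)\big)\,g\big(S^n(x,\omega,y)\big)=e^{i\langle\delta_n(x),c(x)\rangle}=\prod_{k:\ (x+n)_k\ne x_k}e^{i/k}.\tag{2}$$

Fix $K\ge1$ and let $n$ run from $0$ to $2^K-1$. The first $K$ digits of $x+n$ then run through $\{0,1\}^K$ exactly once. Therefore, if we keep only the factors with $k\le K$ in (2), the average over $n$ is exactly

$$P_K=\prod_{k=1}^K\frac{1+e^{i/k}}2=\exp\Big(\frac i2\sum_{k=1}^K\frac1k\Big)\prod_{k=1}^K\cos\frac1{2k}.$$

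The other factors come from a carry into place $K+1$, and this carry stops at the first digit $0$. So there are at most $\ell_K(x)=\min\{j\ge1:x_{K+j}=0\}$ of them. Each has modulus $1$ and lies within $1/K$ of $1$, so $|A_{2^K}-P_K|\le \ell_K/K$. Since $\ell_K=j$ with probability $2^{-j}$, and $\sum_j j^22^{-j}=6$, we get

$$\|A_{2^K}-P_K\|_2\le\frac{\sqrt6}{K}.\tag{3}$$

Because $\cos\frac1{2k}\ge1-\frac1{8k^2}$, the moduli $|P_K|$ decrease to a limit $\rho>0$. The arguments $\frac12\sum_{k\le K}\frac1k$ tend to infinity in steps that tend to $0$. Hence every point of the circle $|z|=\rho$ is a limit point of $(P_K)$. By (3), $(A_N)$ does not converge in $L^2(\mu)$.

### $T$ is ergodic

The characters of $X$ form an orthonormal basis of $L^2(\mu)$. So it suffices to show that $\frac1N\sum_{n<N}u\circ T^n\to0$ in $L^2$ for every nontrivial character

$$u(x,\omega,y)=\chi(x)\,e^{i\langle v,\omega\rangle}e^{imy}.$$

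Here $\chi$ is a character of $\mathbb Z_2$, $v$ is a finitely supported integer vector, and $m\in\mathbb Z$.

If $m=0$, then $u\circ T=\lambda u$ with $\lambda=\chi(1)e^{i\langle v,\beta\rangle}$. The number $\chi(1)$ is a root of unity, and it equals $1$ only for trivial $\chi$. The choice of $\beta$ therefore gives $\lambda\neq1$, and the averages tend to $0$.

If $m\ne0$, fix $x$ and $y$. By (1), $u\circ T^n$ is, as a function of $\omega$, a constant multiple of $e^{i\langle v+m\delta_n(x),\omega\rangle}$. The vectors $\delta_n(x)$, $n\ge0$, are distinct because the points $x+n$ are distinct. Integrating first in $\omega$ shows that the functions $u\circ T^n$ are orthonormal. Their average has norm $N^{-1/2}\to0$.

### $T$ has zero entropy

We use four textbook facts [14, Chapter 4]. All partitions are finite, and $\xi^N=\bigvee_{n=0}^{N-1}T^{-n}\xi$.

* A translation of a compact metrizable abelian group has zero entropy.
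* $N\,h(T,\xi)=h(T^N,\xi^N)\le h(T^N,\eta)+H(\xi^N\mid\eta)$.
* If $\eta_j$ increases to a $\sigma$-algebra $\mathcal Z$, then $H(\xi\mid\eta_j)\to H(\xi\mid\mathcal Z)$.
* If $\xi_j$ increases to $\mathcal X$, then $h(T,\xi_j)\to h_\mu(T)$.

Let $\mathcal Z$ be the $\sigma$-algebra generated by $(x,\omega)$. Let $\xi$ be the product of a finite partition of $\mathbb Z_2\times\mathbb T^{\mathbb N}$ and a partition of the $y$-circle into $q$ arcs. The map $T$ sends each circle $\{(x,\omega)\}\times\mathbb T$ to another by a rotation. So $\xi^N$ cuts each such circle into at most $qN$ arcs, and $H(\xi^N\mid\mathcal Z)\le\log(qN)$.

Since $T^N$ acts on $(x,\omega)$ by a translation, $h(T^N,\eta)=0$ for every $\mathcal Z$-measurable $\eta$. Letting $\eta$ increase to $\mathcal Z$ gives

$$N\,h(T,\xi)\le H(\xi^N\mid\mathcal Z)\le\log(qN)\qquad\text{for all }N.$$

Thus $h(T,\xi)=0$. Some sequence of such partitions $\xi$ increases to $\mathcal X$, so $h_\mu(T)=0$. This proves the theorem. ∎

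## 4. Two complements

**Other modes of divergence.** By (3), $\int A_{2^K}\,d\mu-P_K\to0$, so the integrals $\int A_N\,d\mu$ diverge. Also $\sum_K\|A_{2^K}-P_K\|_2^2<\infty$, so $A_{2^K}-P_K\to0$ almost everywhere. Hence at almost every point the averages accumulate on the whole circle $|z|=\rho$.

**A single real function suffices.** Let $F(x,\omega,y)=\cos y$. The mean of $\cos(y+s)\cos(y+t)$ over $y\in\mathbb T$ is $\frac12\cos(t-s)$. Hence, by (1) and (2),

$$\int\frac1N\sum_{n=0}^{N-1}(F\circ T^n)(F\circ S^n)\,d\mu=\frac12\operatorname{Re}\int A_N\,d\mu .$$

The right side has both $\rho/2$ and $-\rho/2$ as limit points. So the theorem also holds with $f=g=F$.
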